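\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\C P^1}
\newcommand{\calo}{\mathcal O}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Hor}{\operatorname{Hor}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Twistor spaces without the normal bundle condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
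Verbitsky characterized the twistor spaces of hypercomplex varieties by two conditions: the space is foliated by real sections, and these sections have conormal sheaf $\bigoplus\calo(-1)$. We prove that the first condition implies the second for every section lying in the smooth locus. In particular, a complex manifold foliated by a component of its space of real sections is the twistor space of a hypercomplex manifold. For a singular space, the first condition alone forces the normalization to be smooth and to be such a twistor space, provided that the normalization has at most quotient singularities.
\end{quote}

\tableofcontents

\section{Introduction}

A hypercomplex structure is recovered from its twistor space as a space of real rational curves. The reconstruction theorems assume that these curves have normal bundle $\calo(1)^n$. We show that this infinitesimal hypothesis follows from a set-theoretic one, namely that each point lies on exactly one of the curves.

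\subsection{An overview}

A {\bf real fibration} is a reduced, second countable complex space $Z$ with a holomorphic map $\pi:Z\to\PP$ and an anticomplex involution $\iota$ covering $\iota_0(\zeta)=-1/\bar\zeta$. A {\bf line} is a holomorphic section of $\pi$. It is {\bf real} if it is $\iota$-invariant. The real lines form a real analytic space $\Sec^\iota$, with the topology of uniform convergence \cite{Do}. For an open subset $\Hor\subset\Sec^\iota$, consider two conditions.
\begin{description}
\item[(i)] The evaluation map $\Hor\times\PP\to Z$ is a homeomorphism.
\item[(ii)] The conormal sheaf of each $s\in\Hor$ is a sum of copies of $\calo(-1)$.
\end{description}
In \cite{V}, condition (i) is stated as bijectivity, and is used in the form above (Section 8 there). The main theorem of that paper, Theorem 9.1, identifies hypercomplex varieties with the real fibrations equipped with a connected component $\Hor$ satisfying (i) and (ii). By the desingularization theorem \cite[Theorem 6.2]{V}, the normalization of $Z$ is then the twistor space $\Tw(M)$ of a hypercomplex manifold $M$. We prove the following without assuming (ii).

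\begin{theorem}\label{main}
Let $Z$ be a real fibration and $\Hor$ a connected open subset of $\Sec^\iota$, for instance a connected component.
\begin{description}
\item[(a)] If $Z$ is smooth and each of its points lies on exactly one line of $\Hor$, then {\rm(i)} and {\rm(ii)} hold. Thus $\Hor$ is a hypercomplex manifold and $Z=\Tw(\Hor)$.
\item[(b)] If {\rm(i)} holds, then, whatever the singularities of $Z$, condition {\rm(ii)} holds for every line of $\Hor$ contained in the smooth locus.
\item[(c)] If {\rm(i)} holds and the normalization $\widetilde Z$ has at most quotient singularities, then $\widetilde Z$ is smooth and is the twistor space of a hypercomplex manifold. Its horizontal lines are the lifts of the lines of $\Hor$.
\end{description}
\end{theorem}

Hence in Verbitsky's equivalence one needs (ii) only for the lines meeting the singular locus, and for manifolds and orbifolds one does not need it at all. For non-normal spaces it cannot be discarded (Section \ref{examples}). We do not know whether the assumption on the singularities of $\widetilde Z$ in (c) can be removed.

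Theorem \ref{main} is deduced from a local statement about a single fiber.

\begin{theorem}\label{local}
Let $s$ be a real line in a smooth real fibration, with normal bundle $N$ of rank $n$ and degree at least $n$. Suppose that evaluation at some point of $\PP$ is injective on a neighbourhood of $s$ in $\Sec^\iota$. Then $N\cong\calo(1)^n$.
\end{theorem}

We assume neither that $H^1(N)=0$ nor that $\Sec^\iota$ is smooth. The bound on the degree is sharp.

\subsection{Earlier work}

We use the inverse twistor construction of \cite{HKLR} in its hypercomplex form (see also \cite[\S1.2]{Bi}): {\it in a smooth real fibration $Z$, the real lines with normal bundle $\calo(1)^n$ form a hypercomplex manifold $M$, and evaluation $\Tw(M)\to Z$ is a local biholomorphism.}

Normal bundles do jump within components of $\Sec^\iota$; see \cite{BP,DGT}. The results known to us which exclude jumps start from infinitesimal assumptions. Bielawski's twistor characterization of hypercomplex spaces \cite[\S2]{Bi} requires the evaluation maps to be unbranched on the regular locus. Fredrickson and Zimet \cite{FZ} obtain the splitting type from a family of holomorphic symplectic forms on a given smooth manifold.

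The difficulty is that an injective real analytic map, such as $x\mapsto x^3$, may have critical points. In this respect Theorem \ref{local} resembles the theorems of Osgood and Lewy on injective holomorphic and planar harmonic maps, and their recent extension to pluriharmonic maps \cite{KZ,ZW}. We do not use these results.

\subsection{The method}

If $N\not\cong\calo(1)^n$, then $N$ has a nonzero real section vanishing at the chosen point. This gives pairs of approximate lines which are much closer to each other at that point than elsewhere. We choose an extremal pair by maximizing a function of both lines. This is the doubling of variables with a concave penalty, due to Ishii and Lions \cite{IL}. Concavity gives an upper bound for the number of positive eigenvalues of a certain Hessian, and the quaternionic structure gives a larger lower bound.

The lower bound rests on a cancellation of second derivatives along multiples of a section by linear forms. A cancellation of the same kind is used by Beraldo \cite{Be} to find zeros of forms over nonreal function fields.

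\subsection{Contents}

\begin{itemize}
\item Section \ref{linear} contains two lemmas of quaternionic linear algebra.
\item Section \ref{models} gives a finite-dimensional model for the real lines near a possibly obstructed line.
\item Section \ref{maximum} proves Theorem \ref{local} and parts (a), (b) of Theorem \ref{main}.
\item Section \ref{singular} proves part (c).
\item Section \ref{examples} shows the need for several of the hypotheses.
\end{itemize}

\section{Quaternionic linear algebra}\label{linear}

A {\bf quaternionic space} is a finite-dimensional complex vector space with an antilinear operator $J$ such that $J^2=-1$. We give it a $J$-invariant Hermitian norm, and count its dimension over $\C$. For a Hermitian form $H$ we write $H(x)=H(x,x)$. We call $H$ {\bf neutral} if $H(Jx)=-H(x)$. The corresponding self-adjoint operator then anticommutes with $J$, so its spectrum is symmetric. Every Hermitian form $B$ is the sum of a $J$-invariant part $B^+$ and a neutral part $B^-$, where $B^\pm=\frac12(B\pm B\circ J)$.

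Real quadratic forms, including Euclidean norms and second derivatives, are always extended to complexifications as Hermitian forms.

\subsection{Adapted norms}

Let $E$ be a quaternionic space, $T$ a real vector space, and $j:E\to T_\C$ a complex linear map. For $t>0$, a Euclidean norm on $T$ is {\bf $t$-adapted} if, for every unit vector $e\in T$, the form
\[
B_e(x)=|jx|^2-t|\ip{jx,e}|^2
\]
has positive definite invariant part $B_e^+$.

\begin{lemma}\label{norms}
{\rm(a)} If $jx$ and $\overline{jJx}$ are linearly independent for every $x\ne0$, there is a $t$-adapted norm for some $t>2$.

{\rm(b)} If $j$ is injective, there is a $t$-adapted norm for every $t<2$.
\end{lemma}

\begin{proof}
Put $R=\re j$. Given a Euclidean seminorm on $T$, set
\[
\tr(x)=|jx|^2+|jJx|^2=|Rx|^2+|Rix|^2+|RJx|^2+|RiJx|^2 .
\]
This is the trace of the form $q\mapsto|Rqx|^2$ on $\mathbb H$, so it is unchanged when $x$ is multiplied by a unit quaternion. Also
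\[
|\ip{jx,e}|^2+|\ip{jJx,e}|^2=\max_{|q|=1}\ip{Rqx,e}^2 .
\]
A norm is therefore $t$-adapted if and only if
\begin{equation}\label{adapted}
\tr(x)>t|Rx|^2\qquad\text{for all }x\ne0 .
\end{equation}

For $\zeta\in\C$, define a complex linear map by $j^\zeta x=\overline{jJx}-\zeta jx$. Let $f$ be a complex linear map from $T_\C$ to a Hermitian space, vanishing on $j^\zeta E$. Write $a=f(jx)$ and $a'=f(jJx)$. The values of $2f\circ R$ on $x,ix,Jx,iJx$ are
\[
a-\zeta a',\qquad i(a+\zeta a'),\qquad a'+\zeta a,\qquad i(a'-\zeta a).
\]
Hence the seminorm $w\mapsto|f(w)|$ on $T$ satisfies
\begin{equation}\label{trace}
\tr(x)=2|Rx|^2+\tfrac12|\bar\zeta a+a'|^2 .
\end{equation}

(a) The maps $j$ and $j^\zeta$ are all injective. So the cokernels of the $j^\zeta$ form a holomorphic bundle over $\C$, with projections $f_\zeta$. Suppose that the section $f_\zeta(w)$ vanishes on a disc. Then $w=j^\zeta x(\zeta)$ for an entire function $x(\zeta)$. Since $j$ is injective, this function tends to zero at infinity, and so $w=0$.

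Choose a Hermitian metric on the bundle, and define a norm on $T$ by $|w|^2=\int_{|\zeta|<1}|f_\zeta(w)|^2$. For $x\ne0$ the sections $a,a'$ are holomorphic and $a\not\equiv0$. Thus $\bar\zeta a+a'$ does not vanish identically on the disc. Integrating \eqref{trace} gives \eqref{adapted} for $t=2$, and hence for some larger $t$.

(b) We use induction on $\dim T$, the case $T=0$ being trivial. If $T\ne0$, some $j^\zeta$ is not surjective. This is clear when $\dim E<\dim T$, and otherwise $\det j^\zeta$ is a nonconstant polynomial. Take a nonzero functional $f$ vanishing on $j^\zeta E$, and put
\[
T'=T\cap\ker f\ne T,\qquad E'=\{x: jx,\ jJx\in T'_\C\}.
\]
For the seminorm $|f|$, the form $\tr(x)-t|Rx|^2$ is nonnegative by \eqref{trace}, and its kernel is $E'$. Choose a $t$-adapted norm for $E'\to T'_\C$, and extend it to a norm $\|\cdot\|$ on $T$. Then $|f|^2+\delta\|\cdot\|^2$ satisfies \eqref{adapted} for small $\delta>0$.
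\end{proof}

\subsection{A uniform count of positive eigenvalues}

The point of the next lemma is that no bound on $H_1,H_2$ is required.

\begin{lemma}\label{index}
Let $E=E_0\oplus E_1$ be an orthogonal sum of quaternionic spaces, with projection $\Pi:E\to E_1$. Let $C$ be a quaternionic space and $S$ a neutral form on $E_1\oplus C^2$. For $(v,\eta,\mu)\in E\oplus E\oplus C^2$, put
\[
P=|\Pi v|^2+|\eta|^2+|\mu|^2 .
\]
If $\sigma>0$ is small enough, then for all $r\in(0,1]$ and all neutral forms $H_1,H_2$ on $E\oplus C$, the form
\[
G=H_1(v,\mu_1)+H_2(v+r\eta,\mu_2)+S(\Pi\eta,\mu)+P-\sigma^2|v|^2
\]
has at least $p=\dim E+\dim C$ positive eigenvalues.
\end{lemma}

\begin{proof}
Suppose this fails along a sequence $\sigma\to0$, with $r,H_1,H_2$ depending on $\sigma$. Let $\theta$ act as the identity on $E_0$ and as $\sqrt\sigma$ on $E_1\oplus C$. Regard $H=(r/\sigma)H_2\circ\theta$ as a self-adjoint operator. Along a subsequence, its graph converges to a subspace $\mathcal L\subset(E\oplus C)^2$. For $(x,\xi),(x',\xi')\in\mathcal L$ we have
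\[
\ip{\xi,x'}=\ip{x,\xi'},\qquad (Jx,-J\xi)\in\mathcal L .
\]
Let $U$ be the first projection of $\mathcal L\cap(E_0\oplus E_0)$. By these relations, $U$ is quaternionic and $h(x,x')=\ip{\xi,x'}$ is a well defined neutral form on it. Choose a neutral form $R$ on $E_0$ such that $R|_U+h$ is nondegenerate. Then
\begin{equation}\label{transverse}
(x,-Rx)\notin\mathcal L\qquad\text{for all nonzero }x\in E_0 .
\end{equation}

Extend $R$ by zero, and consider the neutral form
\[
Q=H_1(v,\mu_1)+H_2(v+r\eta,\mu_2)+S(\Pi\eta,\mu)+\frac\sigma r\bigl(R(v+r\eta)-R(v)\bigr).
\]
The last term is at most $\frac12|\eta|^2+O(\sigma^2)|v|^2$. Thus $Q+\frac12P\le G+O(\sigma^2)|v|^2$.

Let $\lambda(t)$ be the $p$-th largest eigenvalue of $Q+tP$. It is nondecreasing. Neutrality gives $\lambda(0)\ge0$, and the assumption on $G$ gives $\lambda(\frac12)=O(\sigma^2)$. By Rellich's theorem \cite[II.6]{Ka}, $\lambda$ is piecewise analytic, with $\lambda'(t)=P(y)$ for a corresponding unit eigenvector $y$. So for some $t\in(0,\sqrt\sigma)$ there is such an eigenvector $y=(v,\eta,\mu)$ with $P(y)=O(\sigma^{3/2})$. It follows that
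\begin{equation}\label{approxkernel}
|\Pi v|+|\eta|+|\mu|=O(\sigma^{3/4}),\qquad
Q(y,y')=O(\sigma^{5/4})|y'|\quad\text{for all }y' .
\end{equation}

Put $z=\theta^{-1}(v+r\eta,\mu_2)$. By \eqref{approxkernel}, a subsequence of these vectors converges to a unit vector $x\in E_0$. Given $z'\in E\oplus C$, write $\theta z'=(x',\mu')$, and take $y'=(0,x',(0,r\mu'))$. The contribution of $H_1$ to $Q(y,y')$ is zero, and that of $S$ is $O(\sigma^{3/4}\sigma^{1/2})|z'|$. The remaining terms equal $\sigma(H+R)(z,z')$. Therefore $(H+R)z=O(\sigma^{1/4})$. In the limit $(x,-Rx)\in\mathcal L$, contrary to \eqref{transverse}.
\end{proof}

\section{Real lines near a given line}\label{models}

In this section $Z$ is smooth, and $s$ is a real line with normal bundle $N$ of rank $n$. We identify $N$ with the vertical tangent bundle along $s$.

\subsection{A finite-dimensional model}

Locally over $\PP$, there are fiber-preserving holomorphic maps from a neighbourhood of $s$ to $N$ which send $s$ to zero and have the identity as vertical derivative along $s$. Patch them by a partition of unity on $\PP$, and average with respect to $\iota$. This gives an equivariant diffeomorphism $\chi$, holomorphic on each fiber, from a neighbourhood of $s$ to a neighbourhood of the zero section. Through $\chi$, the lines near $s$ become the small solutions of
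\[
\bar\partial u+\Gamma(u)=0 .
\]
Here $\Gamma$ is smooth, equivariant and fiberwise holomorphic, and $\Gamma(u)=O(|u|^2)$. In local holomorphic coordinates, $\Gamma=-(\partial_{\bar\zeta}\chi)\circ\chi^{-1}\,d\bar\zeta$.

The map $\iota_0$ has an antilinear lift to $\calo(1)$ of square $-1$. This defines operators $J$, with $J^2=-1$, on sections of $\calo(1)$ and on sections and $(0,1)$-forms with values in $N(-1)$. Fix a nonzero $l\in H^0(\calo(1))$ vanishing at $\infty$. Then $l'=Jl$ vanishes at $0$. If a bar denotes the real structure on sections of $N$, then $\overline{l\eps}=l'J\eps$.

Choose a $J$-invariant space $C$ of smooth $N(-1)$-valued $(0,1)$-forms which maps isomorphically to $H^1(N(-1))$, and put $h=\dim C$. Define a holomorphic bundle with real structure by
\[
\widehat N=N\oplus(C\otimes\calo(1)),\qquad
\bar\partial(u,c)=(\bar\partial u-c,\ \bar\partial c).
\]
In the first component, $c$ is read as an $N$-valued form. The connecting map $C\to H^1(N(-1))$ of this extension is bijective. Consequently $H^1(\widehat N(-1))=0$, so all summands of $\widehat N$ have nonnegative degree. Moreover, the quaternionic space $E=H^0(\widehat N(-1))$ projects to zero in $C$, and
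\begin{equation}\label{dimE}
\dim E=\deg N+h .
\end{equation}

Let $\mathcal X$ be the set of small real sections $(u,c)$ of class $C^{1,1/2}$ with
\begin{equation}\label{equation}
\bar\partial u+\Gamma(u)=c,\qquad\bar\partial c=0 .
\end{equation}
Since $H^1(\widehat N)=0$, the analytic implicit function theorem makes $\mathcal X$ a real analytic manifold. Its tangent space $T$ at zero consists of the real holomorphic sections of $\widehat N$. A continuous linear projection $\pr$ from real sections to $T$ restricts to a chart of $\mathcal X$. We denote the inverse of this chart by $x\mapsto U(x)$.

Use $l(0)$ to write the fiber of $\widehat N$ over $0$ as $V=N_0\oplus C$. Define a real analytic map near $0\in T$ by
\[
\Psi(x)=U(x)(0)=(F(x),k(x))\in N_0\oplus C .
\]
A real holomorphic section of $C\otimes\calo(1)$ which vanishes at $0$ also vanishes at $\infty$, and so is zero. Thus the points of $k^{-1}(0)$ are real lines near $s$, and on this set $F$ is evaluation at $0$.

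Regard $V$ as a real vector space. Then $V_\C=V^{1,0}\oplus V^{0,1}$ is identified with $\widehat N_0\oplus\widehat N_\infty$, and $d\Psi_0(w)=(w(0),w(\infty))$ for $w\in T_\C=H^0(\widehat N)$. Let $V^\vee$ be the real dual. For $y\in V_\C$ and $m\in V^\vee_\C$ we write $\ip{y,m}=\overline m(y)$.

\subsection{Quaternionic properties of the model}

\begin{proposition}\label{model}
There are injective complex linear maps $j_x:E\to T_\C$, depending smoothly on $x$, and a complex linear map $j':C\to V^\vee_\C$, with the following properties.
\begin{description}
\item[(1)] The vector $d\Psi_x(j_x\eps)$ lies in $V^{1,0}$. Its $C$-component $D_x\eps$ satisfies $D_xJ=JD_x$.
\item[(2)] The $V^{0,1}$-component of $d\Psi_0:T_\C\to V_\C$ is surjective.
\item[(3)] The vector $d^2\Psi_x(j_x\eps,\overline{j_x\eps})\in V$ changes sign when $\eps$ is replaced by $J\eps$.
\item[(4)] The map $j'$ satisfies the hypothesis of Lemma \ref{norms}{\rm(a)}. We have $\ip{y,j'\mu}=0$ for $y\in d\Psi_0(T_\C)$, and $\ip{y,j'\mu}=\ip{y_C,\mu}$ for $y\in V^{1,0}$ with $C$-component $y_C$.
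\end{description}
\end{proposition}

\begin{proof}
The linearization of \eqref{equation} at $U(x)$ is a Dolbeault operator $\bar\partial_x$ on $\widehat N$. For small $x$ its twist on $\widehat N(-1)$ is surjective, so the kernels of the twisted operators form a smooth quaternionic bundle. Trivialize this bundle, with fiber $E$, and set $j_x\eps=\pr(l\eps)$. Then $dU_x(j_x\eps)=l\eps$. This section vanishes at $\infty$, and the $C$-component of $\eps$ is a holomorphic, hence constant, $C$-valued function. This proves (1). Property (2) holds because $\widehat N$ is globally generated.

The section $U''=d^2U_x(j_x\eps,\overline{j_x\eps})$ is the unique solution of
\[
\pr U''=0,\qquad
\bar\partial_xU''=-\bigl(\Gamma''(l\eps,l'J\eps),\,0\bigr),
\]
where $\Gamma''$ is the second fiber derivative of $\Gamma$ along the $N$-component of $U(x)$. Since $\Gamma''$ is pointwise complex bilinear and symmetric, the right side changes sign under $\eps\mapsto J\eps$. This proves (3).

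For $\mu\in C$, let $g_\mu:\widehat N\to\calo(1)$ be the projection to $C\otimes\calo(1)$ followed by $\ip{\cdot,\mu}$. It kills $E$, hence all positive summands of $\widehat N$. So it factors through a trivial bundle, and there is a unique expression
\[
g_\mu=l\,p_\mu+l'p'_\mu,\qquad p_\mu,p'_\mu\in H^0(\widehat N^*).
\]
If $\mu\ne0$, then $g_\mu$ has no zeros, so $p_\mu$ and $p'_\mu$ are linearly independent. The identity $g_{J\mu}(w)=Jg_\mu(\overline w)$ gives $p_{J\mu}=-\overline{p'_\mu}$.

For $p\in H^0(\widehat N^*)$, define a functional on $V_\C$ by $[p](y_0,y_\infty)=p(y_0)-p(y_\infty)$. It vanishes on $d\Psi_0(T_\C)$, because $p(w)$ is constant for holomorphic $w$. We have $\overline{[p]}=-[\overline p]$. The map $p\mapsto[p]$ is injective, since $\widehat N^*$ has no positive summand. Put $j'\mu=\overline{[p_\mu]}$. Then $\overline{j'J\mu}=\overline{[p'_\mu]}$, which gives the required independence. The last assertion of (4) follows from $l'(0)=0$.
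\end{proof}

Put $\Sigma=\{x: k(x)=0,\ \ker d\Psi_x\ne0\}$. This real analytic set consists of the lines whose normal bundle has a nonzero real holomorphic section vanishing at $0$.

\begin{claim}\label{generic}
Suppose that $0\in\Sigma$ and that $F$ is injective on $k^{-1}(0)$. After replacing $s$ by a nearby real line, we may assume in addition that $\Sigma$ is a submanifold and that $d\Psi_0$ is injective on $T_0\Sigma$.
\end{claim}

\begin{proof}
Arbitrarily near $0$, there is a nonempty open subset of $\Sigma$ which is an analytic submanifold. The map $\Psi$ is injective on it. By the constant rank theorem, it is an immersion at some point $(u_1,0)$ of this submanifold.

Replace $\chi$ by $\chi-u_1\circ\pi$. This centers the construction at the new line, and only translates $\mathcal X$. The space $C$ still surjects onto the new $H^1(N(-1))$. Replace it by a $J$-invariant subspace $C'$ which maps isomorphically. The new model is the submanifold $k^{-1}(C')$ of the old one. It has the same sets $k^{-1}(0)$ and $\Sigma$, and the same evaluation map up to translation.
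\end{proof}

\section{Injectivity excludes jumping lines}\label{maximum}

We now prove Theorem \ref{local}. After a rotation of $\PP$, the point of evaluation is $0$. Suppose that $N\not\cong\calo(1)^n$. As $\deg N\ge n$, some summand has degree at least $2$. The space of sections vanishing at $0$ and $\infty$ is then nonzero and invariant under conjugation, so $0\in\Sigma$. We apply Claim \ref{generic}, which does not change $\deg N$, and derive a contradiction.

The letter $c$ denotes positive constants, which may decrease from line to line.

\subsection{The choice of norms and exponents}

Let $\varphi$ be an analytic submersion to a Euclidean space, with zero set $\Sigma$. The complex linear map
\[
\Phi_x\eps=\bigl(d\varphi_x(j_x\eps),\ \overline{d\varphi_x(j_xJ\eps)}\bigr)
\]
commutes with $J$, if we put $J(a,a')=(\bar a',-\bar a)$ on the target. Let $E_0=\ker\Phi_0$ and $E_1=E_0^\perp$, and let $\Pi$ be the projection to $E_1$. Choose a quaternionic linear map $\Lambda$ with values in $E_1$ such that $\Lambda\Phi_0=\Pi$. Replace $j_x$ by $j_x(1-\Pi+\Lambda\Phi_x)^{-1}$. This preserves $j_0$ and Proposition \ref{model}, and now $\Lambda\Phi_x=\Pi$ for all small $x$. Hence, uniformly in $x$,
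\begin{equation}\label{pin}
|d\varphi_x(j_x\eps)|^2\ge c|\Pi\eps|^2+(\text{a neutral form in }\eps).
\end{equation}

Let $W=V\oplus V$, so that $\dim_\R W=4n+4h$. We also write $j'$ for the direct sum map $C^2\to W^\vee_\C$. By Lemma \ref{norms}(a), there is a norm on $W^\vee$ which is $t$-adapted for some $t>2$. We use it to identify $W^\vee$ with $W$. Fix exponents with
\[
0<\alpha<\frac12,\qquad\frac{2-\alpha}{1-\alpha}\le t,\qquad\gamma=\frac{3\alpha}2 .
\]
For every unit vector $e\in W$ there is then a neutral form $S_e$ such that
\begin{equation}\label{dual}
|j'\mu|^2-\frac{2-\alpha}{1-\alpha}|\ip{j'\mu,e}|^2\ge c|\mu|^2+S_e(\mu),\qquad\mu\in C^2 .
\end{equation}

Put $T'=\re j_0E_0\subset T_0\Sigma$. By Claim \ref{generic}, $d\Psi_0$ is injective on $T'_\C$. The map $E_1\to(T/T')_\C$ induced by $j_0$ is injective. Indeed, suppose $j_0\eps=j_0a+\overline{j_0a'}$ with $a,a'\in E_0$. Applying $d\Psi_0$ and taking $V^{0,1}$-components gives $d\Psi_0(j_0a')=0$. Thus $a'=0$ and $\eps=a\in E_0$.

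By Lemma \ref{norms}(b), $T/T'$ has a $(2-\gamma/2)$-adapted norm. Using any Euclidean norm on $V$, give $T$ the norm
\[
|w|^2=|w\bmod T'|^2+|d\Psi_0w|^2 .
\]
If $\xi\in\ker d\Psi_0$ is a unit vector, its class in $T/T'$ is a unit vector, and $\ip{w,\xi}$ can be computed in $T/T'$. In the notation of Section \ref{linear}, we get for $\eta\in E$
\begin{equation}\label{primal}
\begin{split}
|j_0\eta|^2-(2-\tfrac\gamma2)|\ip{j_0\eta,\xi}|^2
&=B_\xi(\Pi\eta)+|d\Psi_0j_0\eta|^2\\
&\ge c|\eta|^2+B_\xi^-(\Pi\eta).
\end{split}
\end{equation}
The inequality holds because $B_\xi^+$ is positive definite on $E_1$ and $d\Psi_0j_0$ is injective on $E_0$.

\subsection{An extremal pair}

Fix a small closed ball $\mathbb B\subset T$ centered at $0$. On $\mathbb B\times\mathbb B\times N_0$, put
\[
\rho=|x_2-x_1|,\qquad b(x_1,x_2,z)=\bigl(\Psi(x_1)-z,\ \Psi(x_2)-z\bigr)\in W .
\]
The injectivity hypothesis says that $b=0$ implies $\rho=0$. For a large parameter $A$, set
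\[
L=(\log A)^2,\qquad K=L^3,\qquad\psi(x)=\min(K|\varphi(x)|^2,1)-L|x|^2,
\]
\[
\beta=\rho^\gamma\exp\psi(x_1),\qquad\Theta=\beta-A|b|^\alpha .
\]
The function $\Theta$ attains its maximum. From now on all quantities are evaluated at a maximum point, and limits are taken as $A\to\infty$.

\begin{claim}\label{estimates}
For large $A$ we have $\rho>0$ and $b\ne0$, and $x_1,x_2\to0$. Both $\rho$ and $|\varphi(x_1)|$ are $O(A^{-a})$ for some $a>0$. The quantities
\[
\xi=\frac{x_2-x_1}{\rho},\qquad\tau=\bigl(\alpha A|b|^{\alpha-2}/\beta\bigr)^{1/2}
\]
satisfy $d\Psi_0\xi\to0$, $\ \tau|b|\le1$ and $\tau\rho\to\infty$.
\end{claim}

\begin{proof}
Take a unit vector $\xi'\in\ker d\Psi_0$. For small $t>0$ and a constant $c_0$,
\[
\Theta(0,t\xi',0)\ge t^{3\alpha/2}-c_0At^{2\alpha}.
\]
The choice $t^{\alpha/2}=(2c_0A)^{-1}$ shows that $\max\Theta\ge cA^{-3}$. Thus $\rho>0$, and therefore $b\ne0$. It also follows that $L|x_1|^2=O(\log A)$, so $x_1\to0$.

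Positivity of the maximum gives $A|b|^\alpha<\beta\le3\rho^\gamma$. Hence
\[
|b|=O(A^{-1/\alpha}),\qquad |b|\le\rho^{3/2},\qquad
\tau^2|b|^2<\alpha,\qquad\tau^2\ge\tfrac13\alpha A\rho^{-3}.
\]

We use the {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM}: if $f,g$ are continuous subanalytic functions on a compact subanalytic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|g|=O(|f|^a)$ for some $a>0$. Applied to $|b|$ and $\rho$, with $z$ in a compact ball, it gives the bound on $\rho$. So $x_2\to0$.

By Taylor's formula, $|k(x_1)|+|d\Psi_{x_1}\xi|=O(\rho^{1/2})$. On the product of $\mathbb B$ with the unit sphere, the function $|k(x)|+|d\Psi_x\xi|$ vanishes only where $\varphi(x)=0$. A second application of the inequality bounds $\varphi(x_1)$.
\end{proof}

In particular, the maximum point is interior and $K|\varphi(x_1)|\to0$, so $\Theta$ is smooth near it. Put $e=b/|b|$. Passing to a subsequence, we assume that $e\to e_\infty$ and $\xi\to\xi_\infty\in\ker d\Psi_0$.

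\subsection{The upper bound for the number of positive eigenvalues}

Let $\Omega=1-(2-\alpha)\ip{\cdot,e}e$, an operator on $W$. Since $\alpha<1$, it has exactly one negative eigenvalue, and
\[
\Omega^{-1}=1-\frac{2-\alpha}{1-\alpha}\ip{\cdot,e}e .
\]
We use the same symbols for the associated forms. For a complexified tangent vector $w=(w_1,w_2,\dot z)$, the condition of a maximum reads
\[
\beta^{-1}d^2\Theta(w)=\beta^{-1}d^2\beta(w)-\tau^2|b|\ip{d^2b(w),e}-\tau^2\Omega(db\,w)\le0 .
\]
Introduce a further variable $m\in W_\C$, and the Hermitian form
\begin{equation}\label{H}
\mathcal H(w,m)=\beta^{-1}d^2\beta(w)-\tau^2|b|\ip{d^2b(w),e}-2\tau\re\ip{db\,w,m}+\Omega^{-1}(m).
\end{equation}
It equals $\beta^{-1}d^2\Theta(w)+\Omega^{-1}(m-\tau\Omega\,db\,w)$. Therefore
\begin{equation}\label{upper}
\mathcal H\ \text{has at most }4n+4h-1\text{ positive eigenvalues.}
\end{equation}

We shall need an estimate of the first term of \eqref{H}. Put $\delta=(w_2-w_1)/\rho$. Then $\beta^{-1}d^2\beta=d^2\log\beta+|d\log\beta|^2$, and
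\[
d^2\log\rho\,(w)=|\delta|^2-2|\ip{\delta,\xi}|^2,\qquad
|d\log\beta\,(w)|^2\ge\tfrac12\gamma^2|\ip{\delta,\xi}|^2-|d\psi(w_1)|^2 .
\]
At $x_1$ we have $d\psi=O(L)$ and $d^2\psi=2K|d\varphi|^2+O(L)$. It follows that
\begin{equation}\label{beta}
\beta^{-1}d^2\beta(w)\ge\gamma\Bigl(|\delta|^2-(2-\tfrac\gamma2)|\ip{\delta,\xi}|^2\Bigr)+2K|d\varphi_{x_1}w_1|^2-O(L^2)|w_1|^2 .
\end{equation}

\subsection{The lower bound}

Let $Y\subset W_\C$ be the orthogonal complement of
\[
Y^\perp=\{(y_1,y_2)\in V^{1,0}\oplus V^{1,0}:\ y_1\in C\}.
\]
Then $\dim Y=3n+2h$. By Proposition \ref{model}(2), the derivative of $b$ at the origin maps $T_\C\oplus T_\C\oplus N_0^{1,0}$ onto $W_\C/Y^\perp$. So at our maximum points there are uniformly bounded linear maps
\[
u:Y\to T_\C\oplus T_\C\oplus N_0^{1,0},\qquad db\,u(y)\equiv y\pmod{Y^\perp}.
\]
Let $\kappa>0$ be a constant, to be fixed below. For $(\eps_1,\eta,\mu,y)\in E\oplus E\oplus C^2\oplus Y$, put
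\[
\eps_2=\eps_1+\rho\eta,\qquad
w^0=(j_{x_1}\eps_1,\ j_{x_2}\eps_2,\ \dot z),
\]
\[
w=w^0-\kappa\tau^{-1}u(y),\qquad m=j'\mu+y .
\]
Here $\dot z$ is the $N_0^{1,0}$-component of $d\Psi_{x_1}(j_{x_1}\eps_1)$. By Proposition \ref{model}(1), $db\,w^0\in Y^\perp$. We estimate the four terms of \eqref{H} on these vectors.

{\it First term.} Since $\tau\rho\to\infty$ and $j_x$ is smooth in $x$,
\[
\delta=j_0\eta+O(|\eps_1|)+o(1)(|\eta|+|y|).
\]
Also $K\tau^{-2}\to0$. By \eqref{beta}, \eqref{primal} and \eqref{pin}, the first term is at least
\[
c|\eta|^2+\gamma B^-_{\xi_\infty}(\Pi\eta)+cK|\Pi\eps_1|^2-O(L^2)|\eps_1|^2-o(1)|y|^2
\]
plus a neutral form in $\eps_1$.

{\it Second term.} We have $d^2b(w)=(d^2\Psi_{x_1}(w_1),d^2\Psi_{x_2}(w_2))$ and $\tau^2|b|\le\tau$. By Proposition \ref{model}(3), this term is the sum of a neutral form in $\eps_1$, a neutral form in $\eps_2$, and an error
\[
O(1)(|\eps_1|+\rho|\eta|)|y|+o(1)|y|^2 .
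\]

{\it Third term.} By Proposition \ref{model}(4), $j'\mu$ is orthogonal to the image of $T_\C\oplus T_\C\oplus N_0^{1,0}$ under the derivative of $b$ at the origin. So this term equals
\[
-2\tau\sum_{i=1,2}\re\ip{D_{x_i}\eps_i,\mu_i}+2\kappa|y|^2+o(1)|y||\mu| .
\]
Give the variables $\mu_i$ the quaternionic structure $-J$. Since $D_x$ commutes with $J$, the $i$-th summand is then a neutral form in $(\eps_i,\mu_i)$. Forms in $\mu$ alone are neutral for $-J$ exactly when they are neutral for $J$.

{\it Fourth term.} By \eqref{dual}, it is at least $c|\mu|^2+S_{e_\infty}(\mu)-c_1|y|^2$, with $c_1>0$ independent of $\kappa$.

Fix $\kappa=c_1+1$ and add the four estimates. For large $A$ we obtain
\[
\begin{split}
\mathcal H(w,m)\ge{}&H_1(\eps_1,\mu_1)+H_2(\eps_2,\mu_2)+S(\Pi\eta,\mu)\\
&+c\bigl(K|\Pi\eps_1|^2+|\eta|^2+|\mu|^2\bigr)-O(L^2)|\eps_1|^2+|y|^2 .
\end{split}
\]
The forms $H_1,H_2,S$ are neutral, and $S$ and $c$ do not depend on $A$.

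Put $v=\sqrt K\,\eps_1$ and $r=\rho\sqrt K$. Then $\sqrt K\,\eps_2=v+r\eta$ and $r\to0$, while the coefficient $O(L^2/K)$ of $|v|^2$ tends to zero. After division by $c$, Lemma \ref{index} applies to the terms not involving $y$. So, by \eqref{dimE}, the right side is positive definite on a space of dimension
\[
(\dim E+h)+\dim Y=\deg N+3n+4h\ \ge\ 4n+4h .
\]
On that space the linear map $(\eps_1,\eta,\mu,y)\mapsto(w,m)$ is necessarily injective. This contradicts \eqref{upper}, and Theorem \ref{local} follows. \qed

\subsection{Families of lines covering an open set}

\begin{corollary}\label{cover}
Let $Z$ be a smooth real fibration and $\mathcal U\subset\Sec^\iota$ a connected open set. Suppose that evaluation at $0$ is injective on $\mathcal U$, and that its image has nonempty interior in $\pi^{-1}(0)$. Then all lines of $\mathcal U$ have normal bundle $\calo(1)^n$.
\end{corollary}

\begin{proof}
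The fiber is smooth at the points lying on lines, and $\mathcal U$ is a countable union of analytic submanifolds. By Sard's theorem, for some line of $\mathcal U$ the real holomorphic sections of $N$ surject onto $N_0$. Complexifying, we find that $H^0(N)\to N_0\oplus N_\infty$ is onto. So every summand of this $N$ has positive degree. Rank and degree are constant on $\mathcal U$, and hence Theorem \ref{local} applies to each of its lines.
\end{proof}

For Theorem \ref{main}(a), take $\mathcal U=\Hor$. The inverse twistor construction gives a bijective local biholomorphism $\Tw(\Hor)\to Z$, which is an isomorphism. For Theorem \ref{main}(b), take a small connected neighbourhood of the given line. Its image is open by (i). This argument does not use the connectedness of $\Hor$. \qed

\section{Singular spaces}\label{singular}

In this section we write $M$ for $\Hor$, and allow it to be disconnected. When (i) holds, we identify $Z$ with $M\times\PP$ as a topological space.

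\subsection{Normalization and finite covers}

\begin{lemma}\label{lift}
Let $(Z,M)$ satisfy {\rm(i)}, and let $\nu:Z'\to Z$ be a finite surjective holomorphic map with $Z'$ normal. Suppose that $\nu$ is a topological covering over $M^\circ\times\PP$, for an open set $M^\circ\subset M$. Suppose also that the complement of $\nu^{-1}(M^\circ\times\PP)$ lies in a nowhere dense analytic subset. Then $Z'=M'\times\PP$ topologically, with $\nu$ acting on the first factor. The involution $\mathrm{id}\times\iota_0$ makes $Z'$ a real fibration, and $(Z',M')$ satisfies {\rm(i)}.
\end{lemma}

\begin{proof}
Since $\PP$ is simply connected, the covering is the product of a covering of $M^\circ$ with $\PP$. The space $Z'$ is recovered from it as its completion in the sense of Fox \cite{Fo}. Indeed, the components of the sets $\nu^{-1}(U)$, for $U\subset Z$ open, form a base of the topology of $Z'$. A point over $z$ is a compatible choice of such components for $U\ni z$. By normality, these components correspond bijectively to the components of $\nu^{-1}(U\cap(M^\circ\times\PP))$. Taking for $U$ the products of open subsets of $M$ with discs, we obtain $Z'=M'\times\PP$.

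The involution is a continuous lift of $\iota$. It is anticomplex outside a nowhere dense analytic subset, hence everywhere, by normality. Each slice $\{m'\}\times\PP$ is a continuous lift of a line through a finite map. So it is holomorphic outside a finite set, hence holomorphic.

It remains to see that $M'$ is open among the real lines. A real line close to a slice projects to a line of $M$, because $M$ is open. Its $M'$-coordinate then takes values in a finite set, and so is constant.
\end{proof}

\begin{claim}\label{normalization}
Lemma \ref{lift} applies to the normalization of $Z$.
\end{claim}

\begin{proof}
The set where $Z$ is a topological manifold is invariant under the rotations of the second factor, so it has the form $M^\circ\times\PP$. It contains the smooth locus. A closed set of codimension at least two does not disconnect a manifold. Hence $Z$ is locally irreducible on $M^\circ\times\PP$, and the normalization is a homeomorphism over this set.
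\end{proof}

\subsection{Quotient singularities}

A quotient singularity has a base of neighbourhoods of the form $D/G$, where $D$ is a ball and $G$ is a finite linear group without complex reflections. The smooth part of each has fundamental group $G$, and the point is singular exactly when $G\ne1$ \cite{Pr}.

\begin{lemma}\label{union}
If $(Z,M)$ satisfies {\rm(i)} and $Z$ has at most quotient singularities, then its singular locus $Z_{\rm sing}$ is a union of lines of $M$.
\end{lemma}

\begin{proof}
A rotation of $\PP$ defines a homeomorphism $f$ of $Z$. Since evaluation is a real analytic homeomorphism, $f(Z_{\rm sing})$ is a closed subanalytic set of real codimension at least four.

Suppose that $z$ is singular, with group $G$, and that $f(z)$ is smooth. Choose neighbourhoods $U_1\subset U_2\subset U_3$ of $z$ such that $U_1,U_3$ are quotients of concentric balls and $f(U_2)$ is a coordinate ball. Then $U_2\setminus Z_{\rm sing}$ is simply connected. The isomorphism $\pi_1(U_1\setminus Z_{\rm sing})\to\pi_1(U_3\setminus Z_{\rm sing})$ thus factors through the trivial group. So $G=1$, a contradiction.
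\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
By Claim \ref{normalization}, we may replace $Z$ by its normalization. It suffices to show that $Z$ is smooth, for then part (a) applies to each component. Suppose it is not. By Lemma \ref{union}, some line $s\in M$ lies in the singular locus, and the smooth locus has the form $M^\circ\times\PP$. We shall construct real lines arbitrarily close to $s$ which do not belong to $M$.

Let $D/G$, with $G\ne1$, be a chart at $s(0)$. Shrink $M$ so that $M\times\Delta\subset D/G$ for a disc $\Delta$ about $0$. The chart gives a principal $G$-covering of $M^\circ\times\Delta$. This covering is pulled back from $M^\circ$, and so extends to $M^\circ\times\PP$.

By the Grauert--Remmert theorem \cite{GR}, a finite covering of the complement of a nowhere dense analytic subset of a normal space extends uniquely to a finite normal cover. We obtain $\nu:Z'\to Z$, with $G$ acting by deck transformations. Locally $Z'$ is obtained by replacing the group of a chart of $Z$ by a subgroup, so it has quotient singularities. Over $\Delta$ it is an open subset of $D$.

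By Lemma \ref{lift}, $Z'=M'\times\PP$ satisfies (i). The group $G$ acts on the first factor, and commutes with the real structure. It fixes the line $s'$ through the center of $D$. By Lemma \ref{union}, $s'$ lies in the smooth locus. By part (b), its normal bundle has the form $E\otimes\calo(1)$. The action of $G$ on $E$ is faithful, since it is faithful on the tangent space of $D$ and trivial along $s'$.

Choose $g\in G$ of prime order $p$, and put $\omega=\exp(2\pi i/p)$. There is a nonzero $\eps\in E$ with $g\eps=\omega^a\eps$ and $0<a<p$. For a map $f:\PP\to Z'$, write $\bar f=\iota\circ f\circ\iota_0$.

{\it The case $p=2$.} The lines near $s'$ form a complex manifold with tangent space $H^0(E\otimes\calo(1))$, as $H^1$ vanishes. The fixed set of the anticomplex involution $f\mapsto g\bar f$ is a real form of this manifold. The element $g$ acts nontrivially on its tangent space. So there are lines $f$ arbitrarily close to $s'$ with $\bar f=gf\ne f$. The line $\nu\circ f$ is real and close to $s$, hence belongs to $M$. But then $f$ is a slice of $M'\times\PP$, and $\bar f=f$, a contradiction.

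{\it The case of odd $p$.} Consider the holomorphic maps $f:\PP\to Z'$ with $\pi f(t)=t^p$ which are close to $f_0(t)=s'(t^p)$. They are the sections of a pulled back fibration, and form a complex manifold with tangent space $H^0(E\otimes\calo(p))$. Since $t\mapsto t^p$ and $t\mapsto\omega t$ commute with $\iota_0$, the transformations
\[
f\mapsto\bar f,\qquad f(t)\mapsto g^{-1}f(\omega t)
\]
act on this manifold and commute. Their common fixed set is a real submanifold preserved by $g$. Its complexified tangent space at $f_0$ consists of the invariants of the second transformation. This space contains $t^a\eps$, which is not fixed by $g$.

So the fixed set contains maps $f$ arbitrarily close to $f_0$ with $gf\ne f$. For such a map, $\nu f(t)=s_1(t^p)$, where $s_1$ is a real line close to $s$. Hence $s_1\in M$, and the $M'$-coordinate of $f$ is constant. Then $gf(t)=f(\omega t)=f(t)$, again a contradiction.
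\end{proof}

\section{Some examples}\label{examples}

\subsection{The degree bound}

The total space of $\calo\oplus\calo(1)^{2k}$ has a standard real structure, with real lines $\R\times\mathbb H^k$. Evaluation at any point is injective. The normal bundles have rank $n=2k+1$ and degree $n-1$. So the degree bound in Theorem \ref{local} cannot be lowered.

\subsection{Non-normal spaces}

Let $Z$ be the relative spectrum over $\PP$ of the algebra
\[
\calo\oplus\bigoplus_{k\ge2}\operatorname{Sym}^k\bigl(\calo(-1)^2\bigr).
\]
The natural map $\Tw(\mathbb H)\to Z$ is the normalization, and is a homeomorphism. Every line lifts, so (i) holds with $\Hor=\Sec^\iota=\mathbb H$. However, the zero section has conormal sheaf $\calo(-2)^3\oplus\calo(-3)^4$. Thus (ii) can fail on a singular line, and the passage to the normalization in Theorem \ref{main}(c) is necessary.

\subsection{Finite quotients}

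Let $G\ne1$ be a finite group of quaternionic linear automorphisms of $\mathbb H^k$. The space $\Tw(\mathbb H^k)/G$ is singular and is foliated by the images of the horizontal lines. So the openness of $\Hor$ cannot be omitted from Theorem \ref{main}(c). For $G=\{\pm1\}$ and $k=1$, the additional real lines form the second copy of $\mathbb H/\{\pm1\}$ discussed in \cite{Bi}.

In \cite[Proposition 10.3]{V}, quotients with isolated fixed points are excluded because they violate (ii). Theorem \ref{main}(c) shows that a singular orbifold, whether or not it is a global quotient, has no open family of real lines satisfying even (i).

\end{document}
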